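\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,array}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GS}{\Gamma_{\mathcal{S}}}
\newcommand{\dS}{\delta_{\mathcal{S}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remk}{Remark}
\newtheorem*{deff}{Definition}

\begin{document}

\title{A short proof of the diameter bound for the soluble graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burness, Lucchini and Nemmi proved that the soluble graph of a finite insoluble group is connected, with diameter at most $5$. We give a shorter proof, which needs no machine computation. A single argument with an automorphism of order $2$ covers the alternating groups and all groups of Lie type. The sporadic groups are settled by their character tables, with the exception of ${\rm M}_{23}$, for which we replace an exhaustive computer search by an eigenvalue estimate.
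\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The commuting graph of a finite group records which pairs of elements generate an abelian subgroup. If we ask instead for a soluble subgroup, and discard the soluble radical rather than the centre, then we obtain the following graph.

\begin{deff}
Let $G$ be a finite insoluble group and let $R(G)$ be its largest soluble normal subgroup. The \emph{soluble graph} $\GS(G)$ is the graph on $G \setminus R(G)$ in which two distinct elements are joined when they lie in a common soluble subgroup. We write $\delta(x,y)$ for the distance between two vertices, and $\dS(G)$ for the diameter.
\end{deff}

Akbari, Lewis, Mirzajani and Moghaddamfar \cite{ALMM} showed that $\GS(G)$ is connected and that $\dS(G) \leqs 11$. The purpose of this paper is to give a simpler proof of the following improvement, which is the main theorem of Burness, Lucchini and Nemmi \cite{BLN}.

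\begin{theorem}\label{t:1}
For every finite insoluble group $G$, the graph $\GS(G)$ is connected and $\dS(G) \leqs 5$.
\end{theorem}

As in \cite{ALMM, BLN}, one passes to $G/R(G)$ and routes paths through the involutions, which are pairwise adjacent. Theorem \ref{t:1} then follows at once from a more precise statement, whose first two parts are also due to Burness, Lucchini and Nemmi.

\begin{theorem}\label{t:2}
Let $G$ be a nontrivial finite group with $R(G)=1$, and let $1 \ne x \in G$.
\begin{itemize}
\item[{\rm (i)}] Unless $G = {\rm M}_{23}$ and $|x|=23$, some involution $s \in G$ satisfies $\delta(x,s) \leqs 2$.
\item[{\rm (ii)}] If $G$ is not almost simple, then $\dS(G) \leqs 3$.
\item[{\rm (iii)}] If $G = {\rm M}_{23}$ and $|x|=23$, then $\delta(x,s) \leqs 3$ for every involution $s$, and $\delta(x,y) \leqs 5$ for every element $y$ of order $23$.
\end{itemize}
\end{theorem}

\begin{remk}
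For groups of Lie type, the proof of (i) in \cite{BLN} examines outer automorphisms type by type, computes centralisers in Weyl groups, and then deals with several exceptional families involving primitive prime divisors. The alternating groups have their own argument, and the sporadic groups are handled with {\sc Magma}. Here Lemma \ref{l:fix} removes any need to know what the outer automorphisms are, and Proposition \ref{p:key} replaces the analysis of the infinite families. Its idea is that an element which is centralised by one member of a coset of $S$, and inverted by another, is already real in $S$.
\end{remk}

\begin{remk}
No result of \cite{ALMM} or \cite{BLN} is assumed, and neither are the classification of odd order Sylow normalisers \cite{GNT} or the theorem on fixed-point-free automorphisms used in \cite{BLN}. We do use the classification of finite simple groups, the odd order theorem, textbook facts on algebraic groups, and data from the Atlas \cite{Atlas}. The calculations for ${\rm M}_{23}$ involve only arithmetic modulo $23$, and their results are displayed in Section \ref{s:m23}. The exact diameters and lower bounds obtained in \cite{BLN} for particular groups, such as the computer result $\dS({\rm M}_{23})=4$, are not our concern.
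\end{remk}

\begin{remk}
Several ingredients come from earlier work. Proposition \ref{p:nas} adapts the reduction in \cite[Section 3]{BLN}, and Burnside's transfer theorem is applied in \cite[Section 7]{BLN} much as in our Section \ref{s:spor}. The automorphism $\theta$ in Section \ref{s:lie} is the Chevalley involution, up to an inner automorphism (see \cite{AV}); the case $\theta=1$ gives the reality statement in \cite[Proposition 3.1]{TZ}. The comparison of $2$-ranks in that section also occurs in \cite{GNT}. In Section \ref{s:m23} we bound eigenvalues through their multiplicities, in the manner of Sarnak and Xue \cite{SX}, and we bound distances with a Chebyshev polynomial, as in \cite{CFM}.
\end{remk}

Section \ref{s:prel} contains two elementary lemmas, and Section \ref{s:red} reduces Theorem \ref{t:2}(i) to a question about elements of prime order in simple groups. This question is answered for the sporadic groups in Section \ref{s:spor} and for the infinite families in Section \ref{s:lie}. Part (iii) is proved in Section \ref{s:m23}.

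\section{Preliminaries}\label{s:prel}

We begin by deducing Theorem \ref{t:1} from Theorem \ref{t:2}. A subgroup of $G$ is soluble precisely when its image in $G/R(G)$ is soluble. Hence paths lift from $\GS(G/R(G))$ to $\GS(G)$, and vertices in the same coset of $R(G)$ are adjacent, so we may assume that $R(G)=1$. Any two involutions generate a dihedral group. Therefore two vertices covered by Theorem \ref{t:2}(i) are at distance at most $2+1+2$. If just one of the two vertices is covered, then (i) and (iii) give the bound $2+3$. If neither is covered, then (iii) applies directly.

\emph{From now on, $G$ is a nontrivial finite group with $R(G)=1$.} Call a nontrivial element \emph{good} if it lies in a soluble subgroup of even order, so a good element is within distance $1$ of an involution. An element whose centraliser has even order is good. So is a nontrivial \emph{real} element, that is, one which is conjugate to its inverse: if $g$ inverts $w \ne 1$, then $\la w,g \ra$ is metacyclic of even order. Call a nontrivial element \emph{remote} if no involution lies within distance $2$ of it.

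\begin{lem}\label{l:norm}
If a remote element $x$ normalises a nontrivial soluble subgroup $X$, then $N_G(X)$ contains no good element.
\end{lem}

\begin{proof}
Suppose $N_G(X)$ contains an involution $s$. The groups $X\la x \ra$ and $X \la s \ra$ are soluble and meet nontrivially, so $\delta(x,s) \leqs 2$, a contradiction. Thus $N_G(X)$ has odd order, and it is soluble by the Feit--Thompson theorem \cite{FT}. A good element of $N_G(X)$ would now be within distance $1$ of both $x$ and an involution.
\end{proof}

\begin{lem}\label{l:fix}
Let $T \leqs G$ and $g \in N_G(T)$. Then $g$ centralises an element of prime order in $T$, or $g$ normalises a Sylow $2$-subgroup of $T$.
\end{lem}

\begin{proof}
If $C_T(g)=1$, then $g$ has $|T|$ conjugates under $T$, and these fill the coset $Tg$. By the Frattini argument, some element of this coset normalises a Sylow $2$-subgroup of $T$. Hence so does $g$.
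\end{proof}

We will also use two classical facts (see \cite{Gor}). A finite group with a fixed-point-free automorphism of order $2$ is abelian. And by Burnside's transfer theorem, a nontrivial Sylow subgroup of a non-abelian simple group is never central in its normaliser.

\section{A reduction theorem}\label{s:red}

\begin{prop}\label{p:nas}
If $G$ is not almost simple, then $G$ has no remote elements and $\dS(G) \leqs 3$.
\end{prop}

\begin{proof}
The socle of $G$ is a direct product of at least two non-abelian simple groups, each of even order. Let $T$ be one of them, let $1 \ne x \in G$, and let $m \geqs 1$ be minimal such that $x^m$ normalises $T$. By Lemma \ref{l:fix}, $x^m$ normalises a nontrivial nilpotent subgroup $X$ of $T$. The conjugates $X^{x^i}$ with $0 \leqs i<m$ lie in distinct simple factors, so they generate a nilpotent group, which is normalised by $x$. Thus every vertex is within distance $1$ of a nontrivial element of every simple factor. Both claims follow, because distinct factors commute.
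\end{proof}

It remains to consider an almost simple group $G$, with socle $S$. Suppose $x \in G$ is remote. Then $x$ normalises no Sylow $2$-subgroup of $S$, so by Lemmas \ref{l:fix} and \ref{l:norm},
\begin{equation}\label{e:z}
\mbox{$x$ centralises an element $z \in S$ of prime order $r$, and $z$ is not good.}
\end{equation}
The next result is the main step.

\begin{prop}\label{p:key}
Let $G$ be almost simple with socle $S$. Suppose that $S$ has index at most $2$ in a group $\widehat{S}$ such that
\begin{equation}\label{e:star}
\mbox{every element of $S$ of prime order is good, or is real in $\widehat{S}$.}
\end{equation}
Then $G$ has no remote elements.
\end{prop}

We do not assume any containment between $G$ and $\widehat{S}$. All that matters is that both groups act on $S$.

\begin{proof}
Let $x$ be remote and choose $z$ as in \eqref{e:z}. Then $z$ is not real in $S$, so it is inverted by some $\tau \in \widehat{S} \setminus S$. After passing to an odd power, $\tau$ is a $2$-element. Now $\tau^2$ lies in $C_S(z)$, which has odd order, and thus $\tau$ is an involution.

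Both $x$ and $\tau$ normalise $\la z \ra$. Among the $r$-subgroups of $S$ that contain $z$ and are normalised by both $x$ and $\tau$, choose a maximal one, $P$. Set $N = N_S(P)$, which is also normalised by $x$ and $\tau$.

Suppose $\tau$ centralises an element $w \in N$ of prime order. Since $\widehat{S} = \la \tau \ra S$, the conjugacy classes of $w$ in $S$ and $\widehat{S}$ coincide. By \eqref{e:star}, $w$ is good or real in $S$, so it is good in either case. This contradicts Lemma \ref{l:norm}, applied with $X=P$.

Therefore $\tau$ acts fixed-point-freely on $N$, and $N$ is abelian. The Sylow $r$-subgroup of $N$ is then normalised by $x$ and $\tau$, so it equals $P$ by maximality. It follows that $P$ is a Sylow $r$-subgroup of $S$ which is central in its normaliser, contrary to Burnside's theorem.
\end{proof}

\section{Sporadic groups}\label{s:spor}

In this section the Tits group ${}^2F_4(2)'$ is counted as sporadic. Let $\pi_0(S)$ be the set of primes $r$ such that $S$ has a non-real element of order $r$ whose centraliser has odd order. Any element of prime order outside $\pi_0(S)$ is good. The set $\pi_0(S)$ can be read from the character table of $S$ in \cite{Atlas}, and it is empty apart from the following cases.
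\[
\begin{array}{ll@{\qquad\qquad}ll} \hline
S & \pi_0(S) & S & \pi_0(S) \\ \hline
{\rm M}_{11}, {\rm M}_{12}, {\rm HS}, {\rm McL} & \{11\} & {\rm M}_{22} & \{7,11\} \\
{\rm J}_3, {\rm HN} & \{19\} & {\rm M}_{23} & \{11,23\} \\
{\rm M}_{24}, {\rm Co}_1, {\rm Co}_2, {\rm Co}_3, {\rm Fi}_{23}, {\rm Fi}_{24}' & \{23\} & \mathbb{B} & \{31,47\} \\
{\rm O'N}, {\rm Th} & \{31\} & \mathbb{M} & \{59,71\} \\ \hline
\end{array}
\]
Each prime listed divides $|S|$ exactly once.

\begin{prop}\label{p:spor}
If $G$ has sporadic socle $S$ and $x \in G$ is remote, then $G = {\rm M}_{23}$ and $|x|=23$.
\end{prop}

\begin{proof}
Choose $z$ as in \eqref{e:z}. Then $r \in \pi_0(S)$, so $\la z \ra$ is a Sylow subgroup of $S$. Burnside's theorem gives $N_S(\la z \ra) \ne C_S(z)$, whence $N_S(\la z \ra)$ contains an element of prime order $r'$ dividing $r-1$. This element is not good, by Lemma \ref{l:norm}, so $r' \in \pi_0(S)$ as well. The table leaves only $S = {\rm M}_{23}$ and $(r,r') = (23,11)$. Finally, ${\rm Out}(S)=1$ and $C_S(z) = \la z \ra$, so $G=S$ and $|x|=23$.
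\end{proof}

\section{Alternating groups and groups of Lie type}\label{s:lie}

In view of Propositions \ref{p:nas}, \ref{p:key} and \ref{p:spor}, the following result completes the proof of parts (i) and (ii) of Theorem \ref{t:2}.

\begin{prop}\label{p:lie}
Let $S$ be a simple alternating group, or a simple group of Lie type other than ${}^2F_4(2)'$. Then $S$ has index at most $2$ in a group $\widehat{S}$ satisfying \eqref{e:star}.
\end{prop}

\begin{proof}
For $S=A_n$ we take $\widehat{S} = S_n$, and for $S = {\rm L}_2(q)$ we take $\widehat{S} = {\rm PGL}_2(q)$. Every element of these groups $\widehat{S}$ is real; in the second case this is because a matrix $g \in {\rm GL}_2(q)$ is conjugate to $\det(g)g^{-1}$.

In the remaining cases $S = \mathbf{G}^F/Z$, where $\mathbf{G}$ is a simply connected simple algebraic group in characteristic $p$, not of type $A_1$, the map $F$ is a standard Steinberg endomorphism, and $Z = Z(\mathbf{G}^F)$. Let $\mathbf{T} < \mathbf{B}$ be the standard $F$-stable maximal torus and Borel subgroup, and let $w_0$ be the longest element of the Weyl group. If $w_0=-1$, put $\theta=1$. Otherwise $\mathbf{G}$ has type $A_n$, $D_{2m+1}$ or $E_6$, and we let $\theta$ be the standard graph automorphism of order $2$. In both cases $\theta$ commutes with $F$ and acts on $\mathbf{T}$ as $-w_0$. Set $\widehat{S} = S \rtimes \la \theta \ra$.

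An element of $S$ of prime order different from $p$ is the image of a semisimple element $g \in \mathbf{G}^F$. Since $g$ has a $\mathbf{G}$-conjugate in $\mathbf{T}$, the elements $\theta(g)$ and $g^{-1}$ of $\mathbf{G}^F$ are conjugate in $\mathbf{G}$. Centralisers of semisimple elements of $\mathbf{G}$ are connected, so the Lang--Steinberg theorem shows that $\theta(g)$ and $g^{-1}$ are conjugate in $\mathbf{G}^F$ (see \cite[Theorems 14.16 and 21.11]{MT}). Hence the image of $g$ is real in $\widehat{S}$.

An element of order $p$ lies in a conjugate of the soluble group $\mathbf{B}^F/Z$, so it suffices to show that this group has even order. We may assume $p$ is odd. Then $\mathbf{T}^F$ is a direct product of $\ell$ cyclic groups of even order, where $\ell$ is the number of orbits of $F$ on the nodes of the Dynkin diagram (see \cite[Section 2.4]{GLS}). The $2$-rank of $Z$ is less than $\ell$. Indeed, if $\ell=1$ then $\mathbf{G}^F$ is ${\rm SU}_3(q)$ or ${}^2G_2(q)$ and $|Z|$ is odd. If $\ell \geqs 2$ then $Z$ is cyclic, except in untwisted type $D_{2m}$, where $|Z|=4$ and $\ell \geqs 4$. Thus $|\mathbf{T}^F/Z|$ is even.
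\end{proof}

\section{The Mathieu group ${\rm M}_{23}$}\label{s:m23}

We now prove Theorem \ref{t:2}(iii). We use the usual realisation of $G = {\rm M}_{23}$ on $\F = \F_{23}$ (compare \cite[Chapter 10]{CS}), in which $G$ is generated by the translations $\rho_k \colon t \mapsto t+k$ and
\[
\sigma = (2,16,9,6,8)(3,12,13,18,4)(7,17,10,11,22)(14,19,21,20,15).
\]
Maps are composed from right to left, and $u^g = g^{-1}ug$. Put $x = \rho_1$, noting that every element of order $23$ generates a conjugate of $\la x \ra$. The following facts can be found in \cite{Atlas}.
\begin{itemize}
\item[(a)] The normaliser $H = N_G(\la x \ra)$ consists of the $253$ maps $t \mapsto \alpha t+\beta$ with $\alpha$ a nonzero square. It has index $n=40320$.
\item[(b)] The group $Q$ generated by $t \mapsto 2t$ has order $11$, and its normaliser is a Frobenius group of order $55$. Since $\sigma(2t) = 16\sigma(t)$, this normaliser is $Q\la \sigma \ra$.
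\item[(c)] There is one class of involutions in $G$, and $G$ has a subgroup $2^4{:}A_7$ of order $n$.
\item[(d)] The nontrivial irreducible characters of degree less than $1035$ have degree $22$, $45$, $230$, $231$, $253$, $770$, $896$ or $990$. Those of the last three degrees are not real.
\end{itemize}

\subsection{Involutions}

\begin{lem}\label{l:inv}
If $s \in G$ is an involution, then $\delta(x,s) \leqs 3$ and $\delta(x,x^s) \leqs 5$.
\end{lem}

\begin{proof}
By (c) and Sylow's theorem, $\sigma$ lies in a subgroup $M = E{:}A_7$ with $E = 2^4$. The orders of $M$ and $H$ are coprime, so $G = MH$ and hence $s \in E^h$ for some $h \in H$. Put $y = \sigma^h$. A generator of $Q^h$ is adjacent to both $x$ and $y$, so $\delta(x,y) \leqs 2$ and $\delta(x^s,y^s) \leqs 2$. The lemma follows, since the soluble group $E^h\la y \ra$ contains $y$, $s$ and $y^s$.
\end{proof}

\subsection{An auxiliary graph}

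Let $G$ act on the $n$ right cosets $Hu$. Form a graph $\Delta$ on these cosets by joining two of them if their stabilisers meet nontrivially, in which case the intersection has order $11$. A path of length $m$ from $H$ to $Hg$ in $\Delta$ gives $\delta(x,x^g) \leqs m+1$, as we see by choosing a nontrivial element in each successive intersection.

Call the set of vertices fixed by a subgroup of order $11$ a \emph{line}. By (b) and Sylow's theorem, the line fixed by $Q$ is $\{H\sigma^j : 0 \leqs j \leqs 4\}$. Each edge lies in a unique line, each vertex lies in $23$ lines, and the neighbours of $H$ are the $92$ vertices $H\sigma^j\rho_k$ with $1 \leqs j \leqs 4$ and $k \in \F$.

Let $A$ be the adjacency matrix of $\Delta$. The constant vectors have eigenvalue $92$. Let $\Lambda$ be the multiset of eigenvalues of $A$ on their orthogonal complement, and set
\[
f(X) = X^2-3X-92, \qquad \mbox{so that } f(92) = 8096.
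\]

\begin{lem}\label{l:trace}
We have $\sum_{\lambda \in \Lambda} f(\lambda)^2 < 6 \cdot 8096^2$.
\end{lem}

\begin{proof}
Call a directed path of length $2$ \emph{bent} if its edges lie in different lines. The entries of $f(A)$ count the bent paths with given ends. There are $8096n = 32|G|$ bent paths, and each has trivial stabiliser, so they form $32$ orbits. Now $H$ is transitive on the $2$-subsets of $\F$, and hence on the unordered pairs of lines through the vertex $H$. The orbits are therefore represented by the paths
\begin{equation}\label{e:paths}
(H\sigma^i,\, H,\, H\sigma^j\rho_1), \qquad 1 \leqs i,j \leqs 4,
\end{equation}
together with their reverses.

To tell their ends apart, we attach a label to an ordered pair $(Hu,Hv)$. Put
\[
m_{kl} = \sum_{t \in \F} u(t)^kv(t)^l \in \F.
\]
The sums of $1$, $t$ and $t^2$ over $\F$ all vanish. It follows that the condition $m_{11} \ne 0$ does not depend on the coset representatives $u$ and $v$. When it holds, there are unique points $c,d \in \F$ with
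\[
\sum_{t} (u(t)-u(c))^2v(t) = 0 = \sum_t u(t)(v(t)-v(d))^2,
\]
given by $u(c) = m_{21}/(2m_{11})$ and $v(d) = m_{12}/(2m_{11})$, and these points are also independent of the representatives. If $c \ne d$, then so are the permutations
\[
U = \frac{u-u(c)}{u(d)-u(c)}, \qquad V = \frac{v-v(d)}{v(c)-v(d)}
\]
of $\F$, and we take as label the pair $(a,b) = (VU^{-1}(-1),\, UV^{-1}(-1))$. If $c=d$, the label is $*$. The label is constant on $G$-orbits, and reversing the pair of vertices interchanges $a$ and $b$.

Table \ref{tab:1} gives the values for $u(t) = \sigma^i(t)$ and $v(t) = \sigma^j(t+1)$. For instance, when $i=j=1$ we find $U = (u-20)/9$ and $V = (v-11)/19$. These take the value $-1$ at $t=10$ and $t=19$ respectively, so $a = V(10) = 3$ and $b = U(19) = 18$.

\begin{table}[h]
\[
\begin{array}{c|cccc|cccc|cccc|cccc} \hline
ij & 11&12&13&14&21&22&23&24&31&32&33&34&41&42&43&44 \\ \hline
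m_{11} & 22&13&7&21&10&21&12&11&22&22&14&22&2&11&21&15 \\
m_{21} & 6&17&18&5&20&21&7&19&22&22&5&21&6&7&6&15 \\
m_{12} & 1&15&13&6&11&18&11&5&13&21&0&20&7&0&21&8 \\
c & 21&19&19&2&1&4&11&13&18&18&1&1&18&9&11&13 \\
d & 9&4&19&10&17&10&6&3&4&0&22&17&13&22&17&21 \\ \hline
a & 3&6&*&2&9&10&14&2&7&21&7&18&21&8&14&11 \\
b & 18&18&*&12&18&15&18&12&17&21&16&3&4&17&7&15 \\ \hline
\end{array}
\]
\caption{The ends of the paths in \eqref{e:paths}}\label{tab:1}
\end{table}

Equal or adjacent vertices have $m_{11}=0$. Indeed, the substitution $t \mapsto 2t$ multiplies $\sum_t t\sigma^j(t)$ by $2^{1+4^j}$, which is not $1$ because $4^j \not\equiv -1 \pmod{11}$. So the table shows that the two ends of a bent path have stabilisers meeting trivially. Consequently, if a $G$-orbit $O$ of ordered pairs contains the ends of exactly $n_O \geqs 1$ of our $32$ representatives, then $|O|=|G|$ and $f(A)$ has the entry $n_O$ throughout $O$.

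Among the $32$ representatives, the six labels $*$, $(21,21)$, $(3,18)$, $(18,3)$, $(2,12)$ and $(12,2)$ occur twice each, and twenty others occur once. Hence
\[
{\rm tr}\,\big(f(A)^2\big) = |G|\sum_O n_O^2 \leqs |G|\,(6 \cdot 4+20) = 448842240 < 7 \cdot 8096^2.
\]
It remains to subtract the term $f(92)^2$.
\end{proof}

\begin{lem}\label{l:range}
Every $\lambda \in \Lambda$ satisfies $-23 \leqs \lambda < 29$.
\end{lem}

\begin{proof}
If $B$ is the incidence matrix of vertices and lines, then $A+23I = BB^{\top}$, which gives the lower bound.

Suppose $\lambda \geqs 29$. Then $f(\lambda) \geqs 662$, and $1035 \cdot 662^2 > 6 \cdot 8096^2$, so $\lambda$ has multiplicity less than $1035$ in $\Lambda$ by Lemma \ref{l:trace}. The corresponding eigenspace is a real $G$-module with no trivial constituent. Non-real constituents occur in conjugate pairs, so by (d) it has a constituent $\chi$ of degree $22$, $45$, $230$, $231$ or $253$. By Frobenius reciprocity and the character table, the characters of degree $22$ and $230$ do not occur in $1_H^G$, and each of the others occurs once.

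Identify the permutation module with $e\mathbb{C}G$, where $e = |H|^{-1}\sum_{h \in H}h$. Then $A$ is left multiplication by $23\sum_{j=1}^4 e\sigma^je$, and $e$ has rank one in a representation affording $\chi$. Therefore
\[
\lambda = 23\sum_{j=1}^4 \chi(e\sigma^j) = \sum_{j=1}^4\sum_{k \in \F}\chi(\rho_k\sigma^j) = 2\sum_{j=1}^2\sum_{k \in \F} {\rm Re}\,\chi(\rho_k\sigma^j).
\]
The second equality holds because every element of $Q\sigma^j$ is $Q$-conjugate to $\sigma^j$ and $Q$ normalises $\la x \ra$. The third holds because the inverse of $\rho_k\sigma^j$ is conjugate to $\rho_{-k}\sigma^{5-j}$. For $k=0,1,\ldots,22$, the permutation $t \mapsto \sigma^j(t)+k$ has order
\begin{align*}
j=1: & \quad 5,5,23,6,15,8,8,7,14,6,15,14,8,11,7,6,15,15,7,15,14,7,7; \\
j=2: & \quad 5,8,14,14,7,8,4,14,23,8,8,8,23,11,14,5,7,11,15,11,11,15,8.
\end{align*}
The value of ${\rm Re}\,\chi$ depends only on the order of an element. Table \ref{tab:2} records these values, taken from \cite{Atlas}, and the resulting value of $\lambda$. In each case $\lambda$ is negative, a contradiction.
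\end{proof}

\begin{table}[h]
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|rrrrrrrrr|r} \hline
\mbox{order} & 4&5&6&7&8&11&14&15&23 & \\
\mbox{number of pairs $(j,k)$} & 1&4&3&7&9&5&7&7&3 & \lambda \\ \hline
\chi(1)=45 & 1&0&0&-\frac12&-1&1&\frac12&0&-1 & -12 \\
\chi(1)=231, \mbox{ real} & -1&1&-2&0&-1&0&0&1&1 & -4 \\
\chi(1)=231, \mbox{ non-real} & -1&1&1&0&-1&0&0&-\frac12&1 & -7 \\
\chi(1)=253 & 1&-2&1&1&-1&0&-1&1&0 & -12 \\ \hline
\end{array}
\]
\caption{The values of ${\rm Re}\,\chi$ in the proof of Lemma \ref{l:range}}\label{tab:2}
\end{table}

\subsection{Elements of order $23$}

Together with Lemma \ref{l:inv}, our last result proves Theorem \ref{t:2}(iii).

\begin{prop}\label{p:m23}
We have $\delta(x,x^g) \leqs 5$ for all $g \in G$.
\end{prop}

\begin{proof}
Let $Y$ be the set of vertices $Hg$ of $\Delta$ with $\delta(x,x^g)>5$. Generators of the same cyclic group are interchangeable in a path of $\GS(G)$, so $Y$ is well defined and $H$-invariant. No vertex of $Y$ lies within distance $4$ of $H$ in $\Delta$.

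Suppose $Hg \in Y$. Then $Hg^{-1} \in Y$ too, and both vertices lie in $H$-orbits of length $253$. These orbits are different. For if $Hg^{-1} = Hgh$ with $h \in H$, then $s=gh$ satisfies $Hs \in Y$ and $s^2 \in H \cap H^s = 1$, which contradicts Lemma \ref{l:inv}. Hence $|Y| \geqs 506$.

Now set $\psi(X) = (X-3)^2-338$. Then $\psi(92) = 7583$, while $|\psi(\lambda)| \leqs 338$ for all $\lambda \in \Lambda$ by Lemma \ref{l:range}. Let $w$ be the column of $f(A)\psi(A)$ indexed by $H$. It vanishes on $Y$, since $f\psi$ has degree $4$. Write $w = \kappa \mathbf{1}+w'$ with $w'$ orthogonal to the all-ones vector $\mathbf{1}$, so that $\kappa = 8096 \cdot 7583/n$. Then $w'$ takes the value $-\kappa$ on $Y$. By vertex-transitivity and Lemma \ref{l:trace},
\[
|Y|\,\kappa^2 \leqs \|w'\|^2 = \frac{1}{n}\sum_{\lambda \in \Lambda} f(\lambda)^2\psi(\lambda)^2 < \frac{6 \cdot 8096^2 \cdot 338^2}{n}.
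\]
This yields $|Y| < 6n(338/7583)^2 < 481$, a contradiction. So $Y$ is empty.
\end{proof}

\end{document}
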